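# A RESCALING PROOF OF $k$-FDR CONTROL

Claude

*Autonomous unpublished manuscript*

Sarkar and Guo [*Ann. Statist.* **37** (2009) 1545–1565] showed that a generalized Benjamini–Hochberg procedure and an adaptive version of it control the $k$-FDR when the $p$-values are independent. We give a short, self-contained proof of both theorems. After two uniform variables are rescaled, the $k$-FDR of any stepup procedure becomes a weighted sum of probabilities of events. These events are disjoint because a nonincreasing function has at most one fixed point. The proof needs no leave-one-out procedure, no telescoping sum and no theorem on positive dependence.

**1. Introduction.** When many hypotheses are tested together, a few false rejections are often harmless. Suppose that a procedure for testing $n$ null hypotheses makes $R$ rejections, of which $V$ are false, and fix $1\le k\le n$. The $k$-FWER, $\Pr\{V\ge k\}$, ignores outcomes with fewer than $k$ false rejections [9]. Sarkar [10] modified the false discovery rate (FDR) of Benjamini and Hochberg [1] in the same way, defining

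$$\text{(1.1)}\qquad k\text{-FDR}=E\left\{\frac{V\,I(V\ge k)}{R\vee 1}\right\}.$$

Procedures that control (1.1) through joint null distributions of the $p$-values appear in [10, 12]. For independent $p$-values, Sarkar and Guo [11] extended the Benjamini–Hochberg procedure and the adaptive procedure of Storey, Taylor and Siegmund [13] to the $k$-FDR. Their Theorems 4.1 and 4.2 establish that the two extensions are valid.

For $k=1$ several short proofs are available, and Wang [14] collects them. For general $k$ the only proof we know is the original one, which has four steps:

1. One null $p$-value is deleted, and the $k$-FDR is expressed through a second stepup procedure with shifted critical values.
2. A sum of conditional probabilities, each with its own conditioning event, is telescoped.
3. A positive dependence property of order statistics is quoted from [4, 8].
4. That property is transferred from conditioning on the value of an order statistic to conditioning on an upper bound for it.

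Step 2 can be delegated to Lemma 3.2(ii) of Blanchard and Roquain [3]. The work then moves into that lemma, and its hypothesis still has to be checked by steps 3 and 4.

We replace all four steps by a change of variables and the observation that a nonincreasing function has at most one fixed point. The change of variables realizes all the relevant conditional distributions on one probability space, where the events to be summed are disjoint.

Several ingredients are borrowed. Splitting the error rate over the true null hypotheses and the values of $R$ is standard; see Benjamini and Yekutieli [2], who also use disjoint events in the independent case. That only monotonicity and self-consistency of a procedure should matter is the viewpoint of [3, 6]. Lemma 3.2(i) of [3], which concerns a nonincreasing function of one $p$-value, is the closest relative of our fixed point argument. The coordinates in Result A.1 express a classical property of uniform order statistics [5], and monotone couplings are a standard way to exhibit stochastic order [7]. The conditioning events, and the reduction of the adaptive procedure to a nonadaptive one, come from [11]. Our contribution is the rescaled formula (A.2) and the disjointness of the events in it.

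Section 2 states a bound for an arbitrary stepup procedure, and Section 3 states the two theorems that follow from it. Section 4 has some closing comments. The complete proofs, which rely on none of the cited results, are in the Appendix.

**2. The $k$-FDR of a stepup procedure.** Let $p_1,\dots,p_n$ be the $p$-values, with ordered values $p_{1:n}\le\cdots\le p_{n:n}$, and let $n_0$ be the number of true null hypotheses. We work under the following condition.

*Independence condition*: The $n_0$ null $p$-values are i.i.d. $U(0,1)$ and are independent of the vector of nonnull $p$-values.

This includes the setting of [11], where the nonnull $p$-values are also independent of one another.

The stepup procedure with critical values $0\le\alpha_1\le\cdots\le\alpha_n\le1$ rejects the hypotheses with the $R$ smallest $p$-values, where $R=\max\{r:p_{r:n}\le\alpha_r\}$ and $\max\varnothing=0$. We use only two of its properties:

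(a) $R$ is a symmetric function of the $p$-values and is nonincreasing in each of them.

(b) When $R=r\ge1$, the rejected hypotheses are exactly those with $p_i\le\alpha_r$.

Property (a) is immediate from the definition. Property (b) holds because $p_{r:n}\le\alpha_r$ and, if $r<n$, also $p_{r+1:n}>\alpha_{r+1}\ge\alpha_r$.

In the notation of [11], for $k\le m$ and $0\le t\le1$, let

$$\text{(2.1)}\qquad G(k-1,m-1,t)=\Pr\{\mathrm{Bin}(m-1,t)\ge k-1\},\qquad \tilde G_{k,m}(t)=t\,G(k-1,m-1,t).$$

Both functions are nondecreasing in $m$, since an extra trial cannot lower the number of successes. The function $\tilde G_{k,m}$ is a continuous, strictly increasing map of $[0,1]$ onto itself. We set $\tilde G_{k,m}^{-1}(x)=1$ for $x>1$.

If $n_0<k$, the $k$-FDR is zero. Otherwise we have the following bound, which is the one recorded in Remark 4.1 of [11].

THEOREM 2.1. *Under the independence condition with $n_0\ge k$, every stepup procedure satisfies*

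$$\text{(2.2)}\qquad k\text{-FDR}\le n_0\max_{k\le r\le n}\frac{\tilde G_{k,n_0}(\alpha_r)}{r}.$$

**3. Two procedures and their control of the $k$-FDR.** Fix $\alpha\in(0,1)$. The procedures below are those of [11], and Theorems 3.1 and 3.2 contain Theorems 4.1 and 4.2 of that paper, respectively.

PROCEDURE 1. Apply the stepup procedure with critical values

$$\text{(3.1)}\qquad \alpha_r=\tilde G_{k,n}^{-1}(r\alpha/n),\qquad r=1,\dots,n.$$

THEOREM 3.1. *Under the independence condition, the $k$-FDR of Procedure 1 is at most $n_0\alpha/n$, and hence at most $\alpha$.*

PROCEDURE 2. Fix $\lambda\in(0,1)$, and let $J$ be the number of $p$-values not exceeding $\lambda$. Reject nothing if $J=0$. Otherwise apply to these $J$ $p$-values the stepup procedure with critical values

$$\text{(3.2)}\qquad \lambda\,\tilde G_{k,n}^{-1}\left(\frac{r\alpha(1-\lambda)}{\lambda(n-J+1)}\right),\qquad r=1,\dots,J.$$

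THEOREM 3.2. *Under the independence condition, for every $\lambda\in(0,1)$, the $k$-FDR of Procedure 2 is at most $(1-\lambda^{n_0})\alpha$, and hence at most $\alpha$.*

REMARK 3.1. The first $k-1$ critical values do not appear in (2.2). Both theorems therefore remain true when these are raised to the $k$th critical value, as recommended in [11]. The bound (2.2) also shows that the oracle procedure of [11], with $\alpha_r=\tilde G_{k,n_0}^{-1}((r\vee k)\alpha/n_0)$, controls the $k$-FDR at $\alpha$.

**4. Concluding remarks.** Stepdown procedures also have properties (a) and (b). The same proof thus gives all three theorems with "stepdown" in place of "stepup." The leave-one-out identity in [11], by contrast, is derived from the stepup rule itself.

Sarkar and Guo also considered, in their (4.7), the more liberal critical values $\min\{\tilde G_{k,n}^{-1}(r\alpha(1-\lambda)/(n-J+1)),\lambda\}$, and left their validity for $k>1$ unproved. Theorem 3.2 does not extend to them. Take $n=n_0=k=2$, $\lambda=1/3$ and $\alpha=1/20$, so that $\tilde G_{2,2}(t)=t^2$. Both hypotheses are then rejected exactly when both $p$-values are at most $15^{-1/2}$, which is less than $\lambda$. The $k$-FDR is $1/15>\alpha$.

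## APPENDIX: PROOFS

**A.1. Proof of Theorem 2.1.** Write $F(t)=G(k-1,n_0-1,t)$, and let $X$ be one of the null $p$-values. We begin by choosing coordinates for the remaining $p$-values.

RESULT A.1. *There exist a $U(0,1)$ variable $W$ and a random vector $Z$, with $X,W,Z$ independent, such that:*

(i) *for each $t$, almost surely, $W\le F(t)$ if and only if at least $k-1$ of the other null $p$-values are at most $t$;*

(ii) *$R=\rho(X,W,Z)$ for a function $\rho$ that is nonincreasing in its first two arguments.*

PROOF. If $k=1$, then $F\equiv1$. Let $Z$ consist of the other $p$-values, and let $W$ be an independent uniform variable that $\rho$ ignores.

If $k\ge2$, order the other null $p$-values as $U_1<\cdots<U_{n_0-1}$. The variable $Y=U_{k-1}$ has the continuous, strictly increasing cdf $F$ on $[0,1]$, so $W=F(Y)$ is uniform and satisfies (i). Define $Z_j$, for $j\ne k-1$, by

$$\text{(A.1)}\qquad U_j=YZ_j\quad(j<k-1),\qquad U_j=Y+(1-Y)Z_j\quad(j>k-1).$$

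The $U_j$ have constant joint density. The Jacobian of (A.1), namely $y^{k-2}(1-y)^{n_0-k}$, depends on $y$ alone. The range of the $z_j$, namely $0<z_1<\cdots<z_{k-2}<1$ and $0<z_k<\cdots<z_{n_0-1}<1$, does not depend on $y$. Hence $Y$ is independent of the vector of $Z_j$'s.

Let $Z$ consist of the $Z_j$'s and the nonnull $p$-values. Then $X,W,Z$ are independent. For fixed $Z$, every $U_j$ is a nondecreasing function of $Y=F^{-1}(W)$ by (A.1), so (ii) follows from (a). $\square$

We turn to the theorem. On $\{R=r\}$, by (b) and (i), the hypothesis with $p$-value $X$ is one of at least $k$ false rejections exactly when $X\le\alpha_r$ and $W\le F(\alpha_r)$. By symmetry, the $n_0$ true null hypotheses contribute equally to (1.1). Therefore

$$\text{(A.2)}\qquad
\begin{aligned}
k\text{-FDR}&=n_0\sum_{r=k}^n\frac1r\Pr\{X\le\alpha_r,\ W\le F(\alpha_r),\ \rho(X,W,Z)=r\}\\
&=n_0\sum_{r=k}^n\frac{\alpha_rF(\alpha_r)}{r}\Pr\{\rho(\alpha_rX,\,F(\alpha_r)W,\,Z)=r\}.
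\end{aligned}$$

The second equality holds because, given $Z$, the pair $(X,W)$ is uniform on the unit square. Conditioning it to lie in $[0,a]\times[0,b]$, an event of probability $ab$, gives it the law of $(aX,bW)$. Terms with $\alpha_r=0$ vanish in both lines.

Both $\alpha_r$ and $F(\alpha_r)$ are nondecreasing in $r$. By (ii), for every value of $(X,W,Z)$, the map

$$r\longmapsto\rho(\alpha_rX,\,F(\alpha_r)W,\,Z)$$

is nonincreasing, and so has at most one fixed point. The events in the last line of (A.2) are thus disjoint, and their probabilities sum to at most 1. Since $\alpha_rF(\alpha_r)=\tilde G_{k,n_0}(\alpha_r)$, this proves (2.2). $\square$

**A.2. Proof of Theorem 3.1.** We may assume that $n_0\ge k$. The critical values (3.1) satisfy $\tilde G_{k,n_0}(\alpha_r)\le\tilde G_{k,n}(\alpha_r)=r\alpha/n$, so (2.2) gives $k\text{-FDR}\le n_0\alpha/n$. $\square$

**A.3. Proof of Theorem 3.2.** Condition on the set $S=\{i:p_i\le\lambda\}$. It has $J$ elements, of which $D$, say, index true null hypotheses. This conditioning restricts each null $p$-value separately, and the nonnull vector separately from them. So, given $S$, the values $p_i/\lambda$, $i\in S$, satisfy the independence condition with $D$ null $p$-values.

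Procedure 2 is the stepup procedure on these values with critical values

$$\beta_r=\tilde G_{k,n}^{-1}(rc),\qquad\text{where } c=\frac{\alpha(1-\lambda)}{\lambda(n-J+1)}$$

is determined by $S$. If $D\ge k$, then $\tilde G_{k,D}(\beta_r)\le\tilde G_{k,n}(\beta_r)\le rc$, and Theorem 2.1 bounds the conditional $k$-FDR by $Dc$. If $D<k$, the conditional $k$-FDR is zero and the same bound holds.

Finally, $n-J\ge n_0-D$ and $D\sim\mathrm{Bin}(n_0,\lambda)$. Using $\binom{n_0}{d}d/(n_0-d+1)=\binom{n_0}{d-1}$, as in the calculation for $k=1$ in [13], we obtain

$$\text{(A.3)}\qquad
\begin{aligned}
k\text{-FDR}&\le\frac{\alpha(1-\lambda)}{\lambda}\,E\left\{\frac{D}{n_0-D+1}\right\}\\
&=\alpha\sum_{d=1}^{n_0}\binom{n_0}{d-1}\lambda^{d-1}(1-\lambda)^{n_0-d+1}=(1-\lambda^{n_0})\alpha.\qquad\square
\end{aligned}$$

## REFERENCES

[1] BENJAMINI, Y. and HOCHBERG, Y. (1995). Controlling the false discovery rate: A practical and powerful approach to multiple testing. *J. Roy. Statist. Soc. Ser. B* **57** 289–300.

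[2] BENJAMINI, Y. and YEKUTIELI, D. (2001). The control of the false discovery rate in multiple testing under dependency. *Ann. Statist.* **29** 1165–1188.

[3] BLANCHARD, G. and ROQUAIN, E. (2008). Two simple sufficient conditions for FDR control. *Electron. J. Stat.* **2** 963–992.

[4] BLOCK, H. W., SAVITS, T. H. and SHAKED, M. (1985). A concept of negative dependence using stochastic ordering. *Statist. Probab. Lett.* **3** 81–86.

[5] DAVID, H. A. and NAGARAJA, H. N. (2003). *Order Statistics*, 3rd ed. Wiley, Hoboken, NJ.

[6] FINNER, H., DICKHAUS, T. and ROTERS, M. (2009). On the false discovery rate and an asymptotically optimal rejection curve. *Ann. Statist.* **37** 596–618.

[7] KAMAE, T., KRENGEL, U. and O'BRIEN, G. L. (1977). Stochastic inequalities on partially ordered spaces. *Ann. Probab.* **5** 899–912.

[8] KARLIN, S. and RINOTT, Y. (1980). Classes of orderings of measures and related correlation inequalities. I. Multivariate totally positive distributions. *J. Multivariate Anal.* **10** 467–498.

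[9] LEHMANN, E. L. and ROMANO, J. P. (2005). Generalizations of the familywise error rate. *Ann. Statist.* **33** 1138–1154.

[10] SARKAR, S. K. (2007). Stepup procedures controlling generalized FWER and generalized FDR. *Ann. Statist.* **35** 2405–2420.

[11] SARKAR, S. K. and GUO, W. (2009). On a generalized false discovery rate. *Ann. Statist.* **37** 1545–1565.

[12] SARKAR, S. K. and GUO, W. (2010). Procedures controlling the $k$-FDR using bivariate distributions of the null $p$-values. *Statist. Sinica* **20** 1227–1238.

[13] STOREY, J. D., TAYLOR, J. E. and SIEGMUND, D. (2004). Strong control, conservative point estimation and simultaneous conservative consistency of false discovery rates: A unified approach. *J. R. Stat. Soc. Ser. B* **66** 187–205.

[14] WANG, R. (2022). Elementary proofs of several results on false discovery rate. Preprint, arXiv:2201.09350.
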